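\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{notations}{Notations}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Om}{\Omega}

\begin{document}

\title{Hilbert geometries that are not quasi-isometric to CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq 6$ we construct a convex domain whose Hilbert geometry is not quasi-isometric to any CAT(0) space, and we show that a generic convex domain has this property.
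\end{abstract}

\maketitle

\section{Introduction}

Let $\cC$ be a non-empty open convex subset of $\R^n$ containing no complete line. For distinct $p,q\in\cC$, denote by $a,b$ the ends of the chord through $p$ and $q$, in the order $a,p,q,b$, and set
\[
d_\cC(p,q)=\frac12\ln\left(\frac{|q-a|}{|p-a|}\cdot\frac{|p-b|}{|q-b|}\right),
\]
where a quotient involving an end at infinity counts as $1$. This is the \emph{Hilbert metric}, and $(\cC,d_\cC)$ is a \emph{Hilbert domain}. Segments are geodesics and projective maps are isometries. In particular, $\cC$ can always be replaced by a bounded domain.

\medskip

By a theorem of Kelly and Straus \cite{KS}, the Hilbert metric is CAT(0) only for ellipsoids. It nevertheless behaves in many ways like a metric of non-positive curvature. It satisfies a weak convexity inequality \cite{NW}, and a number of theorems on CAT(0) spaces have been reproved for it; see \cite{IW,DSZ} and the references there. Gromov asked for a notion of non-positive curvature wide enough to include it \cite[\S6.D$_3$]{Gro}.

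The simplest explanation would be that every Hilbert domain \emph{is} a CAT(0) space up to Lipschitz equivalence, or at least up to quasi-isometry. The known comparison theorems all point this way. Colbois and Verovic \cite{CVe} showed that a domain with $C^2$ boundary of positive curvature is Lipschitz equivalent to hyperbolic space. Colbois, Vernicos and Verovic \cite{CVV} showed that a polygon is Lipschitz equivalent to the Euclidean plane, and Bernig \cite{Ber} and Vernicos \cite{Ver} extended this to all polytopes. The Gromov hyperbolic domains, characterized by Benoist \cite{Ben}, are quasi-isometric to convex subsets of real hyperbolic spaces, by \cite{BS} and \cite{CV}.

In the plane the explanation is correct for all domains. The Blaschke metric has non-positive curvature (Calabi \cite{Cal}) and is uniformly Lipschitz equivalent to the Hilbert metric (Benoist and Hulin \cite{BH}). In higher dimensions the usual canonical Riemannian metrics can have some positive curvature \cite{Tsu,Mar}, but this does not exclude other metrics. As far as we know, the general question has remained open.

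\medskip

We answer it in the negative: \emph{for every $n\geq6$ there is a Hilbert domain in $\R^n$ which is not quasi-isometric to any CAT(0) space} (Theorem~\ref{thm:main} and Corollary~\ref{cor:generic} in the last section). Nothing is assumed about the dimension, properness or symmetries of the CAT(0) space. The same conclusion holds for a Baire generic domain, hence for some strictly convex domains with $C^1$ boundary. It follows that polytopes of dimension $n\geq6$, although each is Lipschitz equivalent to $\R^n$, are not uniformly quasi-isometric to CAT(0) spaces. We also obtain an injective metric space that is quasi-isometric to a graph of bounded degree but to no CAT(0) space (Corollary~\ref{cor:inj}).

\medskip

The proof starts from the following observation. If a CAT(0) space contains a Euclidean three-space with an open octant removed, then its geodesics fill that octant in. At a single point this gives no quasi-isometric obstruction, because the metric can be bent around that point. We therefore build a domain with a large family of three-dimensional quasi-flats, in which a parity condition on digits removes octants at an asymptotically dense set of points. Differentiation shows that any competing metric is almost linear, near one of these points, on all the relevant quasi-flats at once. Finally, the domain is strictly convex with a slowly decaying modulus. This forces the geodesics of the asymptotic cone to stay in the union of the flats, where the octant cannot be filled.

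Several ingredients have a history. The missing octant is a failure of Gromov's flag condition \cite[II.5.18]{BrH}. The differentiation theorem is the quantitative form, due to Azzam and Schul \cite{AS}, of a theorem of Kirchheim \cite{Kir}, and we use it in the spirit of Eskin, Fisher and Whyte \cite{EFW}. Top-dimensional homology in asymptotic cones was used by Kleiner and Leeb \cite{KL}. Branching flats were used by Munro and Petyt \cite{MP} to obstruct quasi-isometries to cube complexes.

\begin{remark*}
The construction needs three dimensions for the flats and three more for their branching. We do not settle dimensions $3$, $4$ and $5$, nor the case of domains with a cocompact group of automorphisms.
\end{remark*}

\section{Preliminaries}\label{sec:prelim}

Here we construct the domain and prepare the four statements used in Section~\ref{sec:main}. Proposition~\ref{prop:domain} describes the Hilbert metric of the domain, and Proposition~\ref{prop:diff} is the differentiation step. Propositions~\ref{prop:cat} and~\ref{prop:top} are the geometric and topological halves of the final contradiction.

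We use three immediate consequences of the definition of $d_\cC$.
\begin{enumerate}
\item[(F1)] An affine map sending one Hilbert domain into another does not increase distances.
\item[(F2)] A positive concave function $\varphi$ on $\cC$ satisfies $\varphi(q)\leq e^{2d_\cC(p,q)}\varphi(p)$. Indeed, concavity on the chord gives $\varphi(q)/\varphi(p)\leq|q-a|/|p-a|$.
\item[(F3)] If $\cC$ contains the Euclidean balls of radius $\varrho$ about $p$ and $q$, then $d_\cC(p,q)\leq\ln(1+|p-q|/\varrho)$.
\end{enumerate}

\begin{notations}
Let $P=\{(y,t)\in\R^2 : t>y^2\}$. On $P$ put $r=\sqrt{t-y^2}$ and $u=-\ln r$. We call $u$ the \emph{height}, and write $[y,u]$ for the point with abscissa $y$ and height $u$. The coordinates $(y,r)$ identify $(P,d_P)$ with the hyperbolic upper half-plane, so that
\begin{equation}\label{eq:cosh}
\cosh d_P=1+\frac{(y-y')^2+(r-r')^2}{2rr'}.
\end{equation}
The height is $1$-Lipschitz, we have $d_P([y,u],[y',u])\leq e^u|y-y'|$, and \eqref{eq:cosh} gives
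\begin{equation}\label{eq:tree}
\Bigl|\,d_P([y,u],[y',u'])-\bigl(u+u'-2\min\{u,u',-\ln|y-y'|\}\bigr)\Bigr|\leq2.
\end{equation}
For $x=(x_1,x_2,x_3)\in P^3\subset\R^6$, we denote by $y_i,t_i,r_i,u_i$ the quantities attached to $x_i$. We set $\delta(x,x')=\max_i d_P(x_i,x_i')$.
\end{notations}

Let $Z\subset\R^3$ be a non-empty compact set. A pair $(c,a)\in\R^3\times(0,\infty)^3$ is \emph{empty} if $\sum_i(z_i-c_i)^2/a_i^2\geq1$ for all $z\in Z$. The function
\[
\ell_{c,a}(x)=\sum_{i=1}^3\frac{t_i-2c_iy_i+c_i^2}{a_i^2}=\sum_{i=1}^3\frac{(y_i-c_i)^2+r_i^2}{a_i^2}
\]
is affine and positive on $P^3$. Define
\[
\mu=\min\Bigl\{1,\inf_{(c,a)\text{ empty}}\ell_{c,a}\Bigr\},\qquad
\psi(r)=\frac1{2+\max\{0,-\ln r\}},\qquad
\Theta=4\mu+\sum_{i=1}^3\psi(r_i).
\]
The function $\psi$ is concave and non-decreasing on $(0,\infty)$, with values in $(0,1/2]$, and $r$ is concave on $P$. So every summand of $\Theta$ is concave, and $0<\Theta<6$. Hence
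\[
\Om=\{x\in P^3:\Theta(x)>2\}
\]
is open and convex, and it contains no line. For $z\in Z$ and $u\in\R^3$ put
\[
F_z(u)=([z_1,u_1],[z_2,u_2],[z_3,u_3]).
\]
At such a point $\mu=1$, so $\Theta>4$. Let $\cF\subset\Om$ be the set of all these points.

\begin{proposition}\label{prop:domain}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item We have $\delta\leq d_\Om$ on $\Om$, and $d_\Om\leq C\delta+C$ on $\cF$.
\item If $x,x'\in\Om$ satisfy $\min_iu_i(x)\geq1$ and $\delta(x,x')\geq1$, then
\[
d_\Om(x,\cF)\leq2d_\Om(x,x')+2\ln\bigl(3+\max_iu_i(x)\bigr)+C.
\]
\end{enumerate}
\end{proposition}

Both points rest on an upper bound for $d_\Om$, which we establish first.

\begin{lemma}\label{lem:upper}
For every $A>0$ there is a constant $C_A$ such that the following holds. If $0<\eta\leq1$, and $x,x'\in\Om$ satisfy $\delta(x,x')\leq A$ and $\Theta(x),\Theta(x')\geq2+\eta$, then $d_\Om(x,x')\leq C_A+\ln(1/\eta)$.
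\end{lemma}

\begin{proof}
The affine maps $(y,t)\mapsto(ay+b,\,a^2t+2aby+b^2)$, $a>0$, act transitively on $P$ by isometries. Apply a product of three of them to move each $x_i$ to $(0,1)$, and transport $\Theta$ and $\Om$ accordingly. Now $x$ and $x'$ lie in a compact subset of $P^3$ depending only on $A$. A concave function $P^3\to[0,6]$ is Lipschitz on a fixed neighbourhood of this set, with a constant depending only on $A$. So the transported domain contains the Euclidean balls of radius $c_A\eta$ about both points, for some $c_A>0$, and (F3) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:domain}]~\\
$\bullet$ \textsf{Point (1).} The first inequality is (F1). For the second, let $x=F_z(u)$ and $x'=F_{z'}(u')$, and put $v_i=\min\{u_i,u_i',-\ln|z_i-z_i'|\}$. Then $\delta(F_z(v),F_{z'}(v))\leq1$. By \eqref{eq:tree}, both $|u-v|_\infty$ and $|u'-v|_\infty$ are at most $\delta(x,x')+2$. Going from $x$ to $F_z(v)$, then to $F_{z'}(v)$, then to $x'$, we obtain a chain in $\cF$ with at most $2\delta(x,x')+7$ steps, each of $\delta$-length at most $1$. Apply Lemma~\ref{lem:upper} with $A=\eta=1$ to each step.

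\smallskip
$\bullet$ \textsf{Point (2).} Let $y,r,u\in\R^3$ be the coordinates of $x$. Since $\Theta(x)>2$, we have $\mu(x)>1/8$. But $\ell_{y,5r}(x)=3/25<1/8$, so the pair $(y,5r)$ is not empty. Thus some $z\in Z$ satisfies $|z_i-y_i|<5r_i$ for all $i$, and then $\delta(x,F_z(u))\leq5$. Lemma~\ref{lem:upper} gives
\begin{equation}\label{eq:depth}
d_\Om(x,\cF)\leq C_5+\ln(1/\eta),\qquad\text{where }\eta=\min\{1,\Theta(x)-2\}.
\end{equation}

It remains to bound $\eta$ from below. Moving $x'$ towards $x$ along the segment, we may assume $\delta(x,x')=1$. Choose $i$ with $d_P(x_i,x_i')=1$. Let $x''$ be the affine midpoint of $x$ and $x'$, and put $\bar r=(r_i+r_i')/2$. A direct computation gives
\[
(r_i'')^2=\bar r^{\,2}+\tfrac14\bigl((y_i-y_i')^2+(r_i-r_i')^2\bigr).
\]
By \eqref{eq:cosh}, the expression in parentheses equals $2(\cosh1-1)r_ir_i'\geq r_ir_i'$. Also $\bar r^{\,2}\leq2r_ir_i'$, because $e^{-1}\leq r_i'/r_i\leq e$. Hence $(r_i'')^2\geq\frac98\bar r^{\,2}$.

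Both $-\ln r_i''$ and $-\ln\bar r$ are within $1$ of $u_i$, so they lie in $[0,u_i+1]$. With $c_0=\frac12\ln\frac98$, we get
\[
\psi(r_i'')-\frac{\psi(r_i)+\psi(r_i')}2\geq\psi(r_i'')-\psi(\bar r)\geq\frac{c_0}{(3+u_i)^2}.
\]
The other summands of $\Theta$ are concave, and $\Theta(x),\Theta(x')>2$. Applying (F2) to $\Theta-2$, we conclude that
\[
\frac{c_0}{(3+u_i)^2}\leq\Theta(x'')-2\leq e^{2d_\Om(x,x')}\bigl(\Theta(x)-2\bigr).
\]
Together with \eqref{eq:depth}, this proves the claim.
\end{proof}

We now choose $Z$. For $k\geq2$ let $o_k=1^3+\dots+(k-1)^3$, and let $S_k$ be the set of points
\[
(o_k+ak^2+bk+c,\ \ o_k+bk^2+ck+a,\ \ o_k+ck^2+ak+b)
\]
with $a,b,c\in\{0,\dots,k-1\}$. The elements of $S=\bigcup_kS_k$ are called \emph{sites}. They have two properties. Each coordinate $s\mapsto s_i$ is a bijection from $S$ onto the positive integers. Every point of $[o_k,o_k+k^3]^3$ is within $k^2$ of $S_k$ in the sup norm.

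Let $V=\{000,011,101,110\}$ be the set of binary words of length three with even sum, and let $G=V^S$. For $g\in G$ define $z(g)\in\R^3$ by
\[
z(g)_i=\sum_{s\in S}g_i(s)\,e^{-s_i}.
\]
\emph{From now on, $Z$ is the compact set $z(G)$ and $\Om$ is the corresponding domain.} We write $F_g$ for $F_{z(g)}$.

Let $N_i(g,g')$ be the least $s_i$ such that $g_i(s)\neq g_i'(s)$, or $+\infty$ if there is none. Then $|z(g)_i-z(g')_i|$ lies between $\frac13e^{-N_i(g,g')}$ and $2e^{-N_i(g,g')}$. So \eqref{eq:tree} becomes
\begin{equation}\label{eq:digits}
d_P\bigl(F_g(u)_i,F_{g'}(u')_i\bigr)=u_i+u_i'-2\min\{u_i,u_i',N_i(g,g')\}+O(1),
\end{equation}
with an absolute error bound. When a site $s$ is specified and $v\in V$, we denote by $g^v$ the element obtained from $g$ by replacing $g(s)$ with $v$.

\begin{proposition}\label{prop:diff}
Let $m\geq0$, and let $f:\Om\times\R^m\to Y$ be a quasi-isometric embedding into a metric space. For every integer $j\geq1$ there are a site $s$, an element $g\in G$ with $g(s)=000$, a point $b\in\R^m$ and a number $\lambda\geq j$ such that:
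\begin{enumerate}
\item $\min_is_i\geq j\lambda$ and $\ln(\max_is_i)\leq\lambda/j$;
\item for each $v\in V$ there is a seminorm $\|\cdot\|_v$ on $\R^{3+m}$ such that the map $f^v(u,w)=f\bigl(F_{g^v}(s+\lambda u),\,b+\lambda w\bigr)$ satisfies
\[
\Bigl|\lambda^{-1}d_Y\bigl(f^v(\xi),f^v(\xi')\bigr)-\|\xi-\xi'\|_v\Bigr|\leq1/j
\quad\text{for all }\xi,\xi'\in[-j,j]^{3+m}.
\]
\end{enumerate}
\end{proposition}

The proof uses the main theorem of \cite{AS}, which we recall. Fix $\varepsilon>0$, and let $\varphi$ map $\R^d$ to a metric space. A cube $Q$ of side $h$ is \emph{good} for $\varphi$ if some seminorm satisfies
\[
\bigl|d(\varphi(\xi),\varphi(\xi'))-\|\xi-\xi'\|\bigr|\leq\varepsilon h
\]
for all $\xi,\xi'$ in the concentric cube $3Q$ of side $3h$. Otherwise $Q$ is \emph{bad}.

\begin{lemma}[Azzam--Schul]\label{lem:AS}
There is $K=K(d,L,\varepsilon)$ such that, for every $L$-Lipschitz map $\varphi$ and every cube $Q_0$, the volumes of the bad dyadic subcubes of $Q_0$, of all generations, add up to at most $K\operatorname{vol}(Q_0)$.
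\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:diff}]
Embed $Y$ isometrically in $\ell^\infty(Y)$. By Proposition~\ref{prop:domain}(1), the maps $(u,w)\mapsto f(F_g(u),w)$ are coarsely Lipschitz, uniformly in $g$. Restrict them to $\Z^{3+m}$ and extend them coordinate by coordinate, using McShane's theorem. This gives $L$-Lipschitz maps $\varphi_g:\R^{3+m}\to\ell^\infty(Y)$ within distance $L'$ of the original ones, where $L$ and $L'$ do not depend on $g$.

Put $\varepsilon=1/(2j^2)$, let $K$ be given by Lemma~\ref{lem:AS}, and fix an integer $J>4K$. For large $k$, let $Q_0=[o_k,o_k+k^3]^3\times[0,k^3]^m$, and let $G_k$ be the finite set of those $g\in G$ that equal $000$ outside $S_k$.

The dyadic subcubes of the first $J$ generations have total volume $J\operatorname{vol}(Q_0)$. Averaging Lemma~\ref{lem:AS} over $G_k$, we find one of them, say $Q$, which is bad for a proportion at most $K/J<1/4$ of the maps $\varphi_g$, $g\in G_k$. Its side $h$ satisfies $2^{-J}k^3\leq h\leq k^3$. Put $\lambda=h/j$.

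Let $(c,b)\in\R^3\times\R^m$ be the centre of $Q$, and choose $s\in S_k$ within $k^2$ of $c$. The quadruples $\{g^v:v\in V\}$ associated with $s$ partition $G_k$. So there is one such that $Q$ is good for all four of its members. Let $g$ be the member with $g(s)=000$.

For large $k$ we have $k^2\leq h/2$, hence $(s,b)+[-h,h]^{3+m}\subset3Q$. The error in (2) is therefore at most $\varepsilon j+2L'/\lambda$, which is at most $1/j$ for large $k$. Finally, $J$ does not depend on $k$, so $\lambda$ is of order $k^3$, while each $s_i$ is of order $k^4$. This gives (1) and $\lambda\geq j$ for large $k$.
\end{proof}

Next we examine geodesics near a missing octant. Let $(e_1,e_2,e_3)$ be the standard basis of $\R^3$, and give $\R^3\times\R^m$ an \emph{arbitrary} Euclidean norm $\|\cdot\|$. For $u\in\R^3$, let $\tau u$ be the unique point of $\{u\}\times\R^m$ orthogonal to $\{0\}\times\R^m$. The map $\tau$ is linear. Put $H_i=\{(u,w):u_i\leq0\}$, and let $D$ be the triangle with vertices $0,e_1,e_2$.

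\begin{proposition}\label{prop:cat}
Let $A$ map $H_1\cup H_2\cup H_3$ to a CAT(0) space, and suppose that its restriction to each $H_i$ is an isometric embedding. For $q\in D$, let $\gamma_q$ be the geodesic from $A(\tau e_3)$ to $A(\tau q)$, parametrized by $[0,1]$.
\begin{enumerate}
\item If $q\in[0,e_1]\cup[0,e_2]$, then $\gamma_q(\theta)=A\bigl(\tau((1-\theta)e_3+\theta q)\bigr)$.
\item No $\gamma_q$ contains a point $A(-\sigma e_i,w)$ with $\sigma>0$, $i\in\{1,2,3\}$ and $w\in\R^m$.
\item If $q\in[e_1,e_2]$, then $\gamma_q$ contains no point $A(0,w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Geodesics in a CAT(0) space are unique. So $A$ sends each segment contained in some $H_i$ to the geodesic between the images of its ends.

\smallskip
$\bullet$ \textsf{Point (1).} The segment $[\tau e_3,\tau q]$ lies in $H_1$ or in $H_2$.

\smallskip
$\bullet$ \textsf{Point (2).} Suppose that $\gamma_q$ passes through $A(\xi)$, where $\xi=(-\sigma e_i,w)$. Since $\xi$ lies in all three half-spaces, $\gamma_q$ is the image of the broken line $[\tau e_3,\xi]\cup[\xi,\tau q]$. The coordinate $u_i$ is non-negative at both ends and negative at $\xi$, so it vanishes at a point $\xi'$ of the first segment and at a point $\xi''$ of the second. The points $\xi',\xi,\xi''$ lie in $H_i$, and their images lie in this order on a geodesic. Hence $\|\xi'-\xi''\|=\|\xi'-\xi\|+\|\xi-\xi''\|$. This forces $\xi\in[\xi',\xi'']\subset\{u_i=0\}$, a contradiction.

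\smallskip
$\bullet$ \textsf{Point (3).} Put $\varphi(\xi)=\|\tau e_3-\xi\|+\|\tau q-\xi\|$. If $\gamma_q$ passes through $A(0,w)$, its length is $\varphi(0,w)$, which is at least $\varphi(0)$ by orthogonality. The function $\varphi$ is differentiable at $0$, and
\[
d\varphi_0(\tau q)=-\frac{\langle\tau e_3,\tau q\rangle}{\|\tau e_3\|}-\|\tau q\|<0
\]
because $\tau e_3$ and $\tau q$ are linearly independent. As $q\in[e_1,e_2]$, we have $d\varphi_0(\tau e_i)<0$ for some $i\in\{1,2\}$. So $\varphi(\xi)<\varphi(0)$ for a small positive multiple $\xi$ of $\tau e_i$. Now $\xi$ and $\tau e_3$ lie in $H_{3-i}$, while $\xi$ and $\tau q$ lie in $H_3$. The length of $\gamma_q$ is thus at most $\varphi(\xi)<\varphi(0)$, a contradiction.
\end{proof}

For the last statement, let $\T$ be the tripod formed by three half-lines, labelled $0$, $1$ and $-$, glued at their origin. The product $\T^3$ is a union of $27$ orthants, indexed by the words of length three in these labels. Let $M\subset\T^3$ be the complement of the four open orthants $111$, $100$, $010$ and $001$.

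Let $\Delta\subset\R^3$ be the tetrahedron with vertices $0,e_1,e_2,e_3$. We call the face $e_1e_2e_3$ its \emph{base}, and the other three faces its \emph{sides}. We identify $[0,\infty)^3$ with the closed orthant $111$, so that the sides of $\Delta$ lie in $M$.

\begin{proposition}\label{prop:top}
Let $\Psi:\Delta\to M$ be continuous. Suppose that $\Psi$ is the inclusion on the sides, and that the image of the base avoids the origin. Then there are $i$ and $\varepsilon>0$ such that, for every $\sigma\in(0,\varepsilon)$, the set $\Psi(\Delta)$ contains the point whose $i$-th coordinate is at distance $\sigma$ along the leg~$-$ and whose other two coordinates are at the origin.
\end{proposition}

\begin{proof}
Choose $\varepsilon\in(0,1/2)$ such that the image of the base avoids the open ball of radius $\varepsilon$ about the origin, for the sup metric. Collapse the complement of this ball in $\T^3$ to a point. The result is a CW complex $E$ with one $3$-cell for each orthant and one $2$-cell for each quarter-plane. We index the $2$-cells by words such as $1{*}0$, where $*$ marks the coordinate kept at the origin.

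Since $\Psi$ sends $\partial\Delta$ into the $2$-skeleton, it defines a cellular chain
\[
\sum_Om_O\,O\in H_3(E,E^{(2)};\Z/2),
\]
whose boundary is the sum of the three cells $11{*}$, $1{*}1$ and ${*}11$. If $\Psi$ misses a point of the open cell $O$, then $m_O=0$. In particular $m_{111}=m_{100}=0$.

Suppose that $m_O=0$ for every word $O$ containing the label~$-$. The coefficient of $11{*}$ in the boundary is then $m_{110}+m_{111}$, so $m_{110}=1$. The coefficient of $1{*}0$ is $m_{110}+m_{100}$, so $m_{110}=0$. This is absurd. Hence $\Psi(\Delta)$ contains an open $3$-cell whose word has the label~$-$ in some position $i$. Being compact, it contains the closure of that cell in $\T^3$, which includes the required points.
\end{proof}

\section{Non-equivalence to CAT(0) spaces}\label{sec:main}

Following Kar \cite{Kar}, call a metric space \emph{asymptotically CAT(0)} if all its asymptotic cones are CAT(0). Every CAT(0) space has this property \cite[II.3.10]{BrH}. Recall that $\Om\subset\R^6$ is the domain associated with the set $Z=z(G)$ of Section~\ref{sec:prelim}.

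\begin{theorem}\label{thm:main}
For every $m\geq0$, the product of $(\Om,d_\Om)$ with $\R^m$ is not quasi-isometric to any asymptotically CAT(0) space. In particular, $(\Om,d_\Om)$ is not quasi-isometric to any CAT(0) space.
\end{theorem}

\begin{proof}
Suppose that $f:\Om\times\R^m\to Y$ is such a quasi-isometry. For each $j$, let $s^j,g^j,b^j,\lambda_j$ be given by Proposition~\ref{prop:diff}, and fix a non-principal ultrafilter $\omega$ on the positive integers.

Let $\Om_\omega$ be the ultralimit of the spaces $(\Om,d_\Om/\lambda_j)$, with base point $o=[F_{g^j}(s^j)]$. Centring the second factor at $b^j$, we see that $f$ induces a bi-Lipschitz homeomorphism from $\Om_\omega\times\R^m$ onto an asymptotic cone of $Y$. So $\Om_\omega\times\R^m$ carries a CAT(0) metric $\rho$ that is Lipschitz equivalent to the product metric.

Let $T_i$ be the ultralimit of $(P,d_P/\lambda_j)$ based at the $i$-th coordinate of $F_{g^j}(s^j)$. The three projections induce a Lipschitz map
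\[
\pi=(\pi_1,\pi_2,\pi_3):\Om_\omega\to T_1\times T_2\times T_3.
\]
Let $X\subset\Om_\omega$ be the closed set of points represented by sequences in $\cF$. By Proposition~\ref{prop:domain}(1), \emph{$\pi$ is injective on $X$}.

\medskip
$\bullet$ \textsf{Step 1: $\pi$ is locally constant outside $X$.}

Let $x=[x^j]\notin X$, so that $\kappa=\lim_\omega d_\Om(x^j,\cF)/\lambda_j$ is positive. We have $u_i(x^j)=s^j_i+O(\lambda_j)$. By Proposition~\ref{prop:diff}(1), these heights tend to $+\infty$ and their logarithms are $o(\lambda_j)$. If $x'=[x'^j]$ is at distance less than $\kappa/2$ from $x$, then Proposition~\ref{prop:domain}(2) forces $\delta(x^j,x'^j)<1$ for $\omega$-almost all $j$. Thus $\pi(x')=\pi(x)$.

By considering the last time at which a path was in $X$, we deduce:
\begin{equation}\label{eq:path}
\text{if a path $c$ in $\Om_\omega$ starts in $X$, then }\pi(c)=\pi(c\cap X).
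\end{equation}

\medskip
$\bullet$ \textsf{Step 2: a Euclidean space with a missing octant.}

For $v\in V$ define $\alpha_v:\R^3\to X$ by $\alpha_v(u)=[F_{(g^j)^v}(s^j+\lambda_ju)]$, where $g^j$ is modified at the site $s^j$. By Proposition~\ref{prop:diff}(2), the map $\alpha_v\times\mathrm{id}$ pulls $\rho$ back to the distance of a seminorm on $\R^{3+m}$. This map is injective, so the seminorm is a norm. The norm is Euclidean, since a normed space that embeds isometrically in a CAT(0) space is CAT(0) and hence Euclidean \cite[II.1.14]{BrH}.

By \eqref{eq:digits}, we have $\pi_i\alpha_v(u)=\pi_i\alpha_{v'}(u)$ whenever $v_i=v_i'$ or $u_i\leq0$. Since $\pi$ is injective on $X$, it follows that
\[
\alpha_v(u)=\alpha_{v'}(u)\quad\text{if $u_i\leq0$ for every $i$ with $v_i\neq v_i'$.}
\]
In particular, the four maps agree on $(-\infty,0]^3$, so the four norms are equal. Moreover, the formulas
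\[
\alpha=\alpha_{011}\text{ on }\{u_1\leq0\},\qquad
\alpha=\alpha_{101}\text{ on }\{u_2\leq0\},\qquad
\alpha=\alpha_{110}\text{ on }\{u_3\leq0\}
\]
are compatible. The map $A=\alpha\times\mathrm{id}$ satisfies the hypothesis of Proposition~\ref{prop:cat}. Note that $\alpha=\alpha_{000}$ on $(-\infty,0]^3$ and that $\alpha(0)=o$.

\medskip
$\bullet$ \textsf{Step 3: a map from $\pi(X)$ to $M$.}

Represent each $x\in X$ by a sequence $F_{h^j}(s^j+\lambda_ju^j)$, with $h^j\in G$ and $(u^j)$ bounded, and put $u=\lim_\omega u^j$. For the points $\alpha_v(u)$, including $o$, we use the defining sequences. Given a second point $x'$, with data $h'^j$ and $u'$, let
\[
n_i(x,x')=\lim\nolimits_\omega\frac{N_i(h^j,h'^j)-s_i^j}{\lambda_j}\in[-\infty,+\infty].
\]
By \eqref{eq:digits},
\begin{equation}\label{eq:limit}
d(\pi_ix,\pi_ix')=u_i+u_i'-2\min\{u_i,u_i',n_i(x,x')\}.
\end{equation}
Since $N_i$ is the first place at which two sequences differ,
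\begin{equation}\label{eq:ultra}
n_i(x,o)<n_i(x',o)\quad\Longrightarrow\quad n_i(x,x')=n_i(x,o).
\end{equation}
Put $\beta_i(x)=\min\{u_i,n_i(x,o),0\}$. Then $d(\pi_ix,\pi_io)=u_i-2\beta_i(x)$. As $u_i$ is a $1$-Lipschitz function of $\pi_ix$, so is $\beta_i$.

Define $R_i(x)\in\T$ as follows.
\begin{itemize}
\item[--] If $\beta_i(x)<0$, it is the point at distance $-\beta_i(x)$ along the leg~$-$.
\item[--] If $\beta_i(x)=0$, so that $u_i\geq0$, it is the point at distance $u_i$ along the leg labelled $\lim_\omega h_i^j(s^j)\in\{0,1\}$.
\end{itemize}
We claim that $d(R_i(x),R_i(x'))\leq d(\pi_ix,\pi_ix')$. This is clear when the same leg is used for both points. If the legs are $0$ and $1$, then $n_i(x,x')\leq0$, and \eqref{eq:limit} gives $d(\pi_ix,\pi_ix')\geq u_i+u_i'$, as required. Finally, suppose that $\beta_i(x)<0=\beta_i(x')$. Then $\beta_i(x)$ equals $u_i$ or $n_i(x,o)$, and in the latter case it equals $n_i(x,x')$ by \eqref{eq:ultra}. Either way,
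\[
d(\pi_ix,\pi_ix')\geq u_i+u_i'-2\beta_i(x)\geq u_i'-\beta_i(x),
\]
which proves the claim.

So $(R_1,R_2,R_3)$ defines a continuous map $R:\pi(X)\to\T^3$. It has the following properties.
\begin{enumerate}
\item[(a)] It takes its values in $M$, because $\lim_\omega h^j(s^j)$ belongs to $V$.
\item[(b)] We have $R_i(x)=0$ if and only if $u_i=\beta_i(x)=0$, that is, if and only if $\pi_ix=\pi_io$.
\item[(c)] The map $R\circ\pi\circ\alpha$ is the inclusion on the sides of $\Delta$. For instance, on the side $\{u_3=0\}$ we have $\alpha=\alpha_{110}$, all three $\beta_i$ vanish, and the first two labels are $1$.
\end{enumerate}

\medskip
$\bullet$ \textsf{Step 4: the contradiction.}

Let $\gamma_q$, $q\in D$, be the $\rho$-geodesics of Proposition~\ref{prop:cat}, and let $c_q$ be the projection of $\gamma_q$ to $\Om_\omega$. Geodesics in a CAT(0) space depend continuously on their ends, so
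\[
\Phi\bigl((1-\theta)e_3+\theta q\bigr)=\pi(c_q(\theta))
\]
defines a continuous map $\Phi:\Delta\to T_1\times T_2\times T_3$.

By \eqref{eq:path}, $\Phi$ takes its values in $\pi(X)$. By \eqref{eq:path} and the injectivity of $\pi$ on $X$, if $\pi(c_q)$ contains $\pi\alpha(u)$, then $\gamma_q$ contains a point $A(u,w)$. So Proposition~\ref{prop:cat} tells us that $\Phi=\pi\circ\alpha$ on the sides of $\Delta$, that the image of the base avoids $\pi(o)$, and that
\begin{equation}\label{eq:avoid}
\pi\alpha(-\sigma e_i)\notin\Phi(\Delta)\quad\text{for all $\sigma>0$ and all $i$.}
\end{equation}

By (a), (b) and (c), Proposition~\ref{prop:top} applies to $\Psi=R\circ\Phi$. It provides $i$ and $\varepsilon>0$ and, for each $\sigma\in(0,\varepsilon)$, a point $x^\sigma\in X$ such that
\[
\pi(x^\sigma)\in\Phi(\Delta),\qquad\beta_i(x^\sigma)=-\sigma,\qquad\pi_lx^\sigma=\pi_lo\ \text{ for }l\neq i.
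\]
Put $\eta_\sigma=u_i(x^\sigma)+\sigma\geq0$. If $\eta_\sigma=0$, then \eqref{eq:limit} gives $\pi(x^\sigma)=\pi\alpha(-\sigma e_i)$, contrary to \eqref{eq:avoid}. So $\eta_\sigma>0$, and therefore $n_i(x^\sigma,o)=-\sigma$. For $\sigma>\sigma'$, formulas \eqref{eq:limit} and \eqref{eq:ultra} now give
\[
d(\pi_ix^\sigma,\pi_ix^{\sigma'})=u_i(x^\sigma)+u_i(x^{\sigma'})+2\sigma\geq\eta_\sigma+\eta_{\sigma'}.
\]
There are uncountably many $\sigma$, so infinitely many of the $\eta_\sigma$ exceed some fixed positive number. The compact set $\Phi(\Delta)$ then contains an infinite uniformly separated subset, which is impossible.
\end{proof}

We now pass to generic domains. Give the set of properly convex open subsets of $\R\mathbf{P}^n$ the Hausdorff topology of their closures. This is a Baire space, in which the bounded domains of $\R^n$ form an open subset. An \emph{$L$-quasi-isometry} is one with multiplicative and additive constants $L$ and with $L$-dense image.

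\begin{corollary}\label{cor:generic}
Let $n\geq6$.
\begin{enumerate}
\item Some Hilbert domain in $\R^n$ is not quasi-isometric to any asymptotically CAT(0) space.
\item The $n$-dimensional domains that are quasi-isometric to a CAT(0) space form a meagre set. In particular, some bounded strictly convex domain with $C^1$ boundary lies outside this set.
\item For every $L$, some $n$-dimensional polytope admits no $L$-quasi-isometry to a CAT(0) space.
\end{enumerate}
\end{corollary}

\begin{proof}~\\
$\bullet$ \textsf{Point (1).} By (F1) and the triangle inequality, the Hilbert metric of a product of domains lies between the maximum and the sum of the metrics of the factors. So $\Om\times(0,\infty)^{n-6}$ is Lipschitz equivalent to $\Om\times\R^{n-6}$, and Theorem~\ref{thm:main} applies.

\smallskip
$\bullet$ \textsf{Points (2) and (3).} Let $\cA_L$ be the set of domains admitting an $L$-quasi-isometry to a CAT(0) space. It is projectively invariant. If $\cC_j\to\cC$, then $d_{\cC_j}\to d_\cC$ uniformly on compact sets, and for large $j$ the $d_{\cC_j}$-balls of given centre and radius stay in a compact subset of $\cC$. An ultralimit of $L$-quasi-isometries on the $\cC_j$ is therefore a $2L$-quasi-isometry on $\cC$, with CAT(0) target. Thus $\overline{\cA_L}\subset\cA_{2L}$, and by Point (1) the set $\overline{\cA_L}$ does not contain every domain.

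We show that $\overline{\cA_L}$ has empty interior, by the kind of argument that produces dense projective orbits in the theory of Benz\'ecri \cite{Bz}. Identify domains with open convex cones in $\R^{n+1}$, with basis $(e_0,\dots,e_n)$. Suppose that $K$ lies in the interior of $\overline{\cA_L}$, and let $K'$ be arbitrary.

Choose a ray $\R_+a$ outside $\overline K$, so close to it that $K+\R_+a$ is still in that interior. Some linear form is positive on $\overline K\setminus\{0\}$ and vanishes at $a$. After applying a linear map to $K$, we may assume that $a=e_0$ and that this form is $e_n^*$. Likewise, choose a ray $\R_+a'$ just outside $\overline{K'}$, and move $K'$ so that $a'=e_n$ and $e_0^*$ is positive on $\overline{K'}\setminus\{0\}$.

Let $B_t=\operatorname{diag}(t,1,\dots,1,1/t)$. As $t\to\infty$, the cone $B_tK'$ shrinks to $\R_+a$, and $B_t^{-1}K$ shrinks to $\R_+a'$. Hence
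\[
K+B_tK'\longrightarrow K+\R_+a\qquad\text{and}\qquad B_t^{-1}(K+B_tK')\longrightarrow K'+\R_+a'.
\]
The first limit shows that $K+B_tK'\in\overline{\cA_L}$ for large $t$, and the second then gives $K'+\R_+a'\in\overline{\cA_L}$. Letting $a'$ approach $\partial K'$, we get $K'\in\overline{\cA_L}$. Since $K'$ was arbitrary, this is a contradiction.

So every $\cA_L$ is nowhere dense. Point (2) follows, using Klee's theorem \cite{Kle} that a generic convex body is strictly convex with $C^1$ boundary. Point (3) follows because polytopes are dense.
\end{proof}

The last consequence separates two notions of non-positive curvature. A metric space is \emph{injective} if every family of closed balls $B(x_i,r_i)$ with $r_i+r_j\geq d(x_i,x_j)$ for all $i,j$ has a common point. It is \emph{coarsely injective} if this holds after a fixed constant is added to all the radii. A coarsely injective space is at finite Hausdorff distance from its injective hull \cite[Proposition~3.12]{CCG}.

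\begin{corollary}\label{cor:inj}
There is an injective metric space that is quasi-isometric to a graph of bounded degree, but not to any asymptotically CAT(0) space.
\end{corollary}

\begin{proof}
Let $K\subset\R^7$ be the cone over a bounded projective copy of $\Om$, and write $x\leq x'$ when $x'-x\in\overline K$. Give $K$ the Thompson metric
\[
d_T(x,x')=\inf\{r\geq0:e^{-r}x\leq x'\leq e^rx\}.
\]
For $p,q$ in the affine slice $\Om$, the distance $d_T(e^ap,e^bq)$ lies between $\max\{d_\Om(p,q),|a-b|\}$ and $2d_\Om(p,q)+|a-b|$. So $K$ is Lipschitz equivalent to $\Om\times\R$. This product is quasi-isometric to a graph of bounded degree, because Hilbert domains have bounded local geometry \cite{CV}.

By Theorem~\ref{thm:main}, it only remains to see that $K$ is coarsely injective, as Haettel \cite{Hae} showed for the cone of positive definite matrices. If $r_i+r_j\geq d_T(x_i,x_j)$ for all $i,j$, then $e^{-r_i}x_i\leq e^{r_j}x_j$. For any eight indices, the sum $x$ of the corresponding vectors $e^{-r_i}x_i$ satisfies
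\[
e^{-r_j}x_j\leq x\leq8e^{r_j}x_j
\]
for each of those indices $j$. So any eight of the balls $B(x_i,r_i+\ln8)$ meet. These balls are compact convex subsets of $\R^7$, so by Helly's theorem they all have a common point. The injective hull of $K$ is the required space.
\end{proof}

\end{document}
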